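# A direct proof of the Bohr–Sommerfeld rule for non-selfadjoint operators in dimension 2.

Claude

*Autonomous unpublished manuscript*

*Abstract.* Melin and Sjöstrand showed that, for certain analytic non-selfadjoint $h$-pseudodifferential operators in the plane, a Bohr–Sommerfeld condition accounts for every eigenvalue in a fixed complex domain. We prove their theorem, multiplicities included, without complex Fourier integral operators, normal forms or second microlocalization. On the Bargmann side we divide by a holomorphic WKB solution. In the limit, the quotient satisfies a Cauchy–Riemann equation with constant coefficients on a torus.

*Résumé.* Nous donnons une preuve directe du théorème de Melin et Sjöstrand sur la règle de Bohr–Sommerfeld en dimension 2. Après transformation de Bargmann et division par une solution BKW holomorphe, on se ramène à une équation de Cauchy–Riemann à coefficients constants sur un tore.

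## 0. Introduction.

In [MeSj], Melin and Sjöstrand discovered that the eigenvalues of an analytic non-selfadjoint operator in dimension 2 can often be described one by one in a domain independent of $h$, with no assumption of integrability. Our purpose is to give a short, self-contained proof of their theorem.

Let $P(x,\xi,z;h)$ be holomorphic for $(x,\xi)\in\mathbf C^4$ with $|\operatorname{Im}(x,\xi)|<1/C_0$ and for $z$ near $0\in\mathbf C$. Suppose that
$$P\sim p+h^2p_2+h^3p_3+\dots \tag{0.1}$$
in the space of bounded holomorphic functions. For $z=0$ we assume:
$$|p|\le C_0\ \text{ in the tube},\qquad |p|\ge 1/C_0\ \text{ for real }(x,\xi)\text{ with }|(x,\xi)|\ge C_0,\tag{0.2}$$
$$\Sigma:=p^{-1}(0)\cap\mathbf R^4\ \text{ is non-empty and connected},\qquad |d\operatorname{Re}p\wedge d\operatorname{Im}p|\ge 1/C_0\ \text{ on }\Sigma,\tag{0.3}$$
$$|\{\operatorname{Re}p,\operatorname{Im}p\}|\le\epsilon\ \text{ on }\Sigma .\tag{0.4}$$
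Here $\epsilon>0$ is sufficiently small, depending only on $C_0$. Put $\sigma=\sum d\xi_j\wedge dx_j$. The actions in the quantization condition come from the following result of [MeSj], which we reprove in section 1.

**Theorem 0.1.** *For $z$ near $0$ there is a smooth family of 2-dimensional tori $\Gamma(z)\subset p(\cdot,z)^{-1}(0)$, $C^1$-close to $\Sigma$, on which $\sigma$ vanishes and whose actions $I_j(z)=\int_{\gamma_j}\xi\cdot dx$ along two fundamental cycles are real. Every torus in $p(\cdot,z)^{-1}(0)$ with these three properties has the same actions.*

The distance from $\Gamma(0)$ to $\Sigma$ tends to $0$ with $\epsilon$. The last assertion holds for all tori within a distance from $\Sigma$ that depends only on $C_0$.

Let $I=(I_1,I_2)$, and let $P(z)$ be the $h$-Weyl quantization of $P$ on $L^2(\mathbf R^2)$. We call $z$ an eigenvalue when $P(z)$ is not bijective. The main theorem of [MeSj] follows; its full form is Theorem 5.1.

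**Theorem 0.2.** *There are $\theta_0\in(\frac12\mathbf Z)^2$ and a smooth $\mathbf R^2$-valued function $\theta(z;h)\sim\theta_0+h\theta_1(z)+\dots$ such that, for small $h$, a point $z$ in a fixed neighborhood of $0$ is an eigenvalue if and only if*
$$\frac{I(z)}{2\pi h}=k-\theta(z;h)\quad\text{for some }k\in\mathbf Z^2.\tag{BS}$$
*If $I$ is a local diffeomorphism, the eigenvalues are simple and form a distorted lattice.*

The proof in [MeSj] deforms phase space so that it contains $\Gamma(z)$, and transports the operator to $T^*\mathbf T^2$ by Fourier integral operators with complex phase. A Grushin problem is inverted there by second microlocalization and glued to a Toeplitz parametrix. Further arguments identify $\theta_0$ and restore holomorphy in $z$. The later works [Sj2], [HiSjVu] on related problems also reduce the operator to a torus by Fourier integral operators. In dimension 1, see [Ro] and [DeLF].

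Here the operator stays on the Bargmann space. We construct a holomorphic WKB function $u_0$ near a totally real torus, and a weight adapted to it. One Taylor estimate, in a weighted supremum norm, shows two things: approximate null solutions $u$ live within $\mathcal O(\sqrt h)$ of the torus, and $u/u_0$ nearly solves a Cauchy–Riemann equation there. By compactness, a single Grushin problem, holomorphic in $z$, is then well posed both near the eigenvalues and between them. This argument, given in section 4, replaces the microlocal reductions.

Several ingredients are borrowed.

- Solving the eikonal equation as a perturbed Cauchy–Riemann equation, and adapting a weight to a solution with real periods, are ideas of [MeSj].
- Phases parametrized by their actions appear in [Sj2].
- Taylor expansion of a symbol along a deformed contour is Sjöstrand's method; see [Sj1], [HiSj]. Polynomial weights like our $\rho$ are familiar from [HeSjSt].
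- Holomorphic WKB quasimodes on the Bargmann side are used in dimension 1 in [Du] and [DeLF]. The amplitude is the classical one of Van Vleck.
- For Grushin problems, see [SjZw].

No result of [MeSj] is used. Besides elementary analysis, we quote the uniformization of Riemann surfaces of genus 1, the formula for Weyl operators on the Bargmann space, and basic facts about elliptic symbols and holomorphic Fredholm families.

*Contents of the paper:*

1. The eikonal equation and the Lagrangian tori.
2. Weyl operators in weighted supremum norms.
3. WKB solutions.
4. The Grushin problem.
5. The main result.

## 1. The eikonal equation and the Lagrangian tori.

The canonical transformation $(x,\xi)\mapsto 2^{-1/2}(x-i\xi,\xi-ix)$ preserves actions and maps $\mathbf R^4$ onto
$$\Lambda_0=\{\xi=\xi_0(x)\},\qquad \xi_0=\tfrac2i\partial_x\Phi_0=-i\bar x,\qquad \Phi_0=\tfrac12|x|^2 .$$
We use the new variables from now on. The symbols are bounded and holomorphic in a convex tube $|\xi-\xi_0(x)|<3\delta$, where $\delta>0$ depends only on $C_0$.

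We first reduce to a perturbation problem. Arguing by contradiction, it suffices to take a sequence of operators with the same $C_0$ and with $\epsilon\to0$, and to prove the theorems for the late members of some subsequence. By Montel's theorem we may assume that $p(\cdot,0)\to p_*$ locally uniformly. We may also assume that $\Sigma$ converges in the Hausdorff metric to a compact connected set $\Sigma_*$.

On $\Sigma_*$ we have $p_*=0$, $d\operatorname{Re}p_*\wedge d\operatorname{Im}p_*\neq0$ and $\{\operatorname{Re}p_*,\operatorname{Im}p_*\}=0$. By the implicit function theorem, every zero of $p_*|_{\Lambda_0}$ near $\Sigma_*$ is a limit of points of $\Sigma$. Hence $\Sigma_*$ is an analytic Lagrangian surface in $\Lambda_0$, and $\Sigma\to\Sigma_*$ in $C^1$.

The real and imaginary parts of the Hamilton field $H_{p_*}$ form a frame on $\Sigma_*$. The local solutions of $H_{p_*}f=0$ therefore make $\Sigma_*$ a Riemann surface, with real-analytic charts. It has genus 1, since it carries a non-vanishing vector field. Every compact Riemann surface of genus 1 is the quotient of $\mathbf C$ by a lattice [Fo, §21]. So we have analytic coordinates $y\in\mathbf T^2=(\mathbf R/2\pi\mathbf Z)^2$ on $\Sigma_*$ in which
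$$H_{p_*}=b(y)\,\omega\cdot\partial_y,\qquad |\omega\cdot m|\sim|m|\ \text{ for }m\in\mathbf R^2.\tag{1.1}$$
Here $\omega\in\mathbf C^2$ is constant and $b$ has no zeros.

Let $M\subset\mathbf C^2_x$ be the projection of $\Sigma_*$. The form $\sigma|_{\Lambda_0}=-i\sum d\bar x_j\wedge dx_j$ vanishes on $M$ but on no complex line, so $M$ is totally real. Thus, for small $s$, the coordinates $y$ extend holomorphically and identify a neighborhood of $M$ with
$$S_s=\{y\in\mathbf C^2/2\pi\mathbf Z^2;\ |\operatorname{Im}y|<s\}.$$

The form $\xi_0\cdot dx$ is closed on $M$. It has a primitive $\phi_*=\alpha_*\cdot y+(\text{periodic})$, which extends holomorphically, and $\partial_x\phi_*=\xi_0$ on $M$. Since $\operatorname{Im}(\xi_0\cdot dx)=-d\Phi_0$, the vector $\alpha_*$ is real. For the same reason, after a constant is added to $\phi_*$, the function $\Psi=\Phi_0+\operatorname{Im}\phi_*$ vanishes to second order on $M$. As $\Psi$ is strictly plurisubharmonic, its Hessian in $\operatorname{Im}y$ is positive there.

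Fix $s>0$ so small that, near $\overline{S_{6s}}$, the functions $b^{\pm1}$ are holomorphic and
$$\Psi\sim|\operatorname{Im}y|^2,\qquad |p_*(x,\xi_0(x))|\sim|\operatorname{Im}y|,\qquad |\partial_x\phi_*-\xi_0|\le\delta.\tag{1.2}$$

Define canonical coordinates $(y,\eta)$ by $\xi\cdot dx=d\phi_*+\eta\cdot dy$, and put $q=p/b$, $q_*=p_*/b$. These functions are bounded and holomorphic on $S_{6s}\times\{|\eta_1|,|\eta_2|<s_1\}$ for some $s_1>0$. By (1.1) and analytic continuation,
$$q_*(y,0)=0,\qquad\partial_\eta q_*(y,0)=\omega .\tag{1.3}$$

We now choose, in this order, a ball $B\subset\mathbf C^2$ centered at $\alpha_*$, a late member of our sequence, and a disc $U$ centered at $z=0$. A quantity is called *small* if these choices can make it as small as we wish; an example is $\sup|q-q_*|$. We shall impose finitely many smallness conditions. After that, constants may depend on the chosen operator, but not on $h$, $\alpha\in B$ or $z\in U$.

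**Proposition 1.1.** *There are holomorphic functions $F(\alpha,z)$ and $\psi(y,\alpha,z)$, defined for $y\in S_{5s}$ and $(\alpha,z)$ near $\overline B\times\overline U$, such that $\phi=\phi_*+(\alpha-\alpha_*)\cdot y+\psi$ solves*
$$p(x,\partial_x\phi,z)=F(\alpha,z)\,b(x).\tag{1.4}$$
*The quantities $\psi$, $\partial_\alpha\psi$, their $y$-gradients, $F$ and $\partial_\alpha F-\omega$ are small.*

**Proof.** Let $\mathcal A$ be the Banach algebra of Fourier series with $\sum|\hat f(m)|e^{5s|m|}<\infty$. Let $\mathcal A'$ be the space of $\psi$ with $\hat\psi(0)=0$ and $\partial_y\psi\in\mathcal A^2$. If $q=\sum q_\beta(y)\eta^\beta$, the Cauchy inequalities give $\|q_\beta\|_{\mathcal A}\le Cs_1^{-|\beta|}\sup|q|$. Hence
$$(q,\alpha,\psi,F)\mapsto q(\cdot,\alpha-\alpha_*+\partial_y\psi)-F\in\mathcal A$$
is a holomorphic map between Banach spaces near $(q_*,\alpha_*,0,0)$, and it vanishes at that point.

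By (1.3), its differential there with respect to $(\psi,F)$ is $\omega\cdot\partial_y\psi-F$. This is an isomorphism $\mathcal A'\times\mathbf C\to\mathcal A$ by (1.1). The implicit function theorem gives $(\psi,F)$ as a holomorphic function of $(q,\alpha)$. Differentiating the equation in $\alpha$ at $(q_*,\alpha_*)$ gives $\partial_\alpha\psi=0$ and $\partial_\alpha F=\omega$ there, and the last assertion follows by continuity. #

The angle variables $Y=\partial_\alpha\phi=y+\partial_\alpha\psi$ are close to $y$. They map a neighborhood of $\overline{S_{3s}}$ biholomorphically onto the strip $|\operatorname{Im}Y|<4s$. Differentiating (1.4) in $\alpha$, we get
$$\nu:=\partial_\xi p(x,\partial_x\phi,z)\cdot\partial_x=b\,\partial_\alpha F\cdot\partial_Y .\tag{1.5}$$

**Proof of Theorem 0.1.** On real $\alpha\in B$, the differential of $F(\cdot,z)$ is close to the isomorphism $\mathbf R^2\ni t\mapsto\omega\cdot t\in\mathbf C$. Also, $F(\alpha_*,z)$ can be made much smaller than the radius of $B$. So $F(\cdot,z)$ has exactly one real zero $\alpha(z)$ in $B$. It lies near the center, depends smoothly on $z$, and satisfies
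$$|F(\alpha,z)|\sim|\alpha-\alpha(z)|,\qquad\alpha\in B\cap\mathbf R^2.\tag{1.6}$$
The torus $\Gamma(z)=\{(x,\partial_x\phi(x,\alpha(z),z));\ x\in M\}$ has the required properties, with $I(z)=2\pi\alpha(z)$.

Consider another such torus, with real actions $2\pi\alpha$. Parametrize it by a map $\mathbf T^2\ni\tau\mapsto(y(\tau),\eta(\tau))$ which is $C^1$-close to $(\tau,0)$. Then $\alpha\in B$. Put $\tilde\eta=\alpha-\alpha_*+\partial_y\psi(y(\tau),\alpha,z)$. The form $(\eta-\tilde\eta)\cdot dy$ is closed and has no periods, so it equals $dg$ for a function $g$ on $\mathbf T^2$.

We have $q(y,\eta)=0$ and $q(y,\tilde\eta)=F(\alpha,z)$. Subtracting and using (1.3), we get $|F+\omega\cdot\partial_\tau g|\le\varkappa|\partial_\tau g|$ with $\varkappa$ small. By Parseval's formula and (1.1),
$$|F|^2+C^{-1}\|\partial_\tau g\|_{L^2}^2\le\varkappa^2\|\partial_\tau g\|^2_{L^2}.$$
Hence $F(\alpha,z)=0$ and $\alpha=\alpha(z)$. #

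Next let $\alpha\in B$ be real, so that $\operatorname{Im}\phi$ is single-valued. Regard $\Psi$ as a function on $S_{6s}$, take a real $\chi\in C_0^\infty(S_{3s})$ equal to 1 on $S_{2s}$, and put
$$\Phi=\Phi_0+\chi\,\big(\Psi(Y)-\Psi(y)-\operatorname{Im}(\phi-\phi_*)\big),\qquad\xi_\Phi=\tfrac2i\partial_x\Phi .$$
Let $d(x)$ be the minimum of 1 and the distance from $x$ to the torus $\operatorname{Im}Y=0$.

**Proposition 1.2.** *The difference $\Phi-\Phi_0$ is small in $C^2$, and*
$$\Phi+\operatorname{Im}\phi\sim d^2,\qquad\xi_\Phi-\partial_x\phi=\mathcal O(d)\qquad\text{on }S_{2s},\tag{1.7}$$
$$d(x)\le C\big(|p(x,\xi_\Phi(x),z)|+|F(\alpha,z)|\big)\qquad\text{on }\mathbf C^2.\tag{1.8}$$

**Proof.** The first assertion is clear. On $S_{2s}$ we have $\Phi+\operatorname{Im}\phi=\Psi(Y)$, which gives (1.7).

View $p(x,\xi_\Phi(x),z)-Fb$ as a function of $Y$. It vanishes for real $Y$, by (1.4) and (1.7). It is $C^1$-close to $p_*(x,\xi_0(x))$, viewed as a function of $y$, which also vanishes for real arguments. By (1.2), its modulus is therefore at least $|\operatorname{Im}Y|/C$. This proves (1.8) on $S_{3s}$.

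Outside $S_{3s}$ we have $\Phi=\Phi_0$. There $p(x,\xi_0(x),z)$ is bounded away from 0, by (0.2) and (0.3), when $U$ is small enough. #

## 2. Weyl operators in weighted supremum norms.

Let $H$ be the space of entire functions in $L^2(\mathbf C^2,e^{-2\Phi_0/h}L(dx))$, where $L(dx)$ is Lebesgue measure. Its elements are $\mathcal O_h(1)e^{\Phi_0/h}$. The orthogonal projection onto $H$ is
$$\Pi g(x)=(\pi h)^{-2}\int e^{(x-x')\cdot\overline{x'}/h}g(x')\,L(dx').\tag{2.1}$$

We use the following standard fact; see [HiSj, sections 1.3–1.4] or [Sj1]. The Bargmann transform is unitary from $L^2(\mathbf R^2)$ onto $H$. If $Q$ is bounded and holomorphic in the tube, the transform carries its Weyl quantization into
$$Q^wu(x)=(2\pi h)^{-2}\iint e^{i(x-x')\cdot\xi/h}\,Q\Big(\frac{x+x'}2,\xi\Big)u(x')\,dx'\wedge d\xi,\tag{2.2}$$
where the integral is taken over the contour
$$\xi=\xi_0\Big(\frac{x+x'}2\Big)+i\delta\,\frac{\overline{x-x'}}{\langle x-x'\rangle},\qquad x'\in\mathbf C^2,\qquad\langle x\rangle=(1+|x|^2)^{1/2}.$$

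If the symbol is a polynomial $T$, Stokes' formula lets us move the contour to $\xi=-i\overline{x'}$. The reproducing formula (2.1) and its derivatives then give, for any $\zeta\in\mathbf C^2$ and with $D=-i\partial$,
$$T^wu(x)=\sum_\beta\frac1{\beta!}(hD_{x'})^\beta\Big[\partial_\xi^\beta T\Big(\frac{x+x'}2,\zeta\Big)e^{i(x-x')\cdot\zeta/h}u(x')\Big]_{x'=x}.\tag{2.3}$$

With $\Phi$ and $d$ as in Proposition 1.2, put
$$\|u\|=\sup|u|e^{-\Phi/h},\qquad\rho=\sqrt h+d .$$
This norm is finite on $H$. It will serve for all estimates, while $H$ is needed only for Fredholm theory.

**Lemma 2.1.** *Let $|\zeta-\xi_0(x)|\le2\delta$, and let $T$ be the Taylor polynomial of $Q$ at $(x,\zeta)$ of degree $<N$, with $T=0$ if $N=0$. For $u\in H$ and $j\ge0$,*
$$\rho(x)^j\,|Q^wu(x)-T^wu(x)|\,e^{-\Phi(x)/h}\le C_{N,j}\sup|Q|\;\big(\sqrt h+|\zeta-\xi_\Phi(x)|\big)^N\|\rho^ju\| .$$

**Proof.** We may assume that $|\xi_\Phi-\xi_0|\le\delta$. Apply (2.2) to $Q-T$. By Stokes' formula, we may replace $\xi_0(\frac{x+x'}2)$ in the contour by $\int_0^1\xi_\Phi(x'+t(x-x'))\,dt$. Indeed, the linear homotopy stays in $|\xi-\xi_0|\le2\delta$, and the integrand decays exponentially along it.

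On the new contour $dx'\wedge d\xi=\mathcal O(1)L(dx')$, and
$$|e^{i(x-x')\cdot\xi/h}|=\exp\frac1h\Big(\Phi(x)-\Phi(x')-\delta\frac{|x-x'|^2}{\langle x-x'\rangle}\Big).$$
Taylor's formula and the Cauchy inequalities give
$$|Q-T|\le C\sup|Q|\,(|x-x'|+|\zeta-\xi_\Phi(x)|)^N.$$
Also $\rho(x)\le\rho(x')(1+|x-x'|/\sqrt h)$. Substituting $x-x'=\sqrt h\,t$, we get the estimate from the convergence of $\int(1+|t|)^{N+j}e^{-\delta|t|^2/\langle t\rangle}L(dt)$. #

From now on we write $P$ for the operator $P(z)$ on $H$. The case $N=0$ gives
$$\|\rho^jPu\|\le C_j\|\rho^ju\|.\tag{2.4}$$
The case $N=1$, $\zeta=\xi_\Phi(x)$, shows that $P$ is multiplication by $p(x,\xi_\Phi(x),z)$ up to an error $\mathcal O(\sqrt h)$ in each of these norms. Together with (1.8), this gives
$$\|\rho^{j+1}u\|\le C_j\|\rho^jPu\|+C_j\sqrt h\,\|\rho^ju\|\qquad\text{when }F(\alpha,z)=\mathcal O(h).\tag{2.5}$$

The choice $\zeta=\partial_x\phi$ gives the WKB expansion, with a remainder estimate valid for every $u\in H$.

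**Lemma 2.2.** *There are differential operators $L_j$ on $S_{5s}$, with coefficients holomorphic in $(x,\alpha,z)$, such that for real $\alpha$, $u\in H$ and $N\ge1$ we have on $S_{2s}$*
$$Pu=e^{i\phi/h}\Big(\sum_{j<N/2}h^jL_j+h^{\lceil N/2\rceil}K_N\Big)(e^{-i\phi/h}u)+\mathcal O(\|\rho^Nu\|)\,e^{\Phi/h}.\tag{2.6}$$
*Here $K_N$ is a differential operator of order $<N$ with uniformly bounded holomorphic coefficients, and*
$$L_0=Fb,\qquad L_1=\tfrac1i\big(\nu+\tfrac12\operatorname{div}_x\nu\big).\tag{2.7}$$

**Proof.** Apply Lemma 2.1 with $j=N$ and $\zeta=\partial_x\phi(x)$. By (1.7), this gives the remainder in (2.6).

Write $u=e^{i\phi/h}v$. By (2.3), a Taylor monomial with exponents $\mu$ in the position and $\beta$ in the momentum contributes a multiple of
$$e^{i\phi(x)/h}(hD_{x'})^\beta\big[(x'-x)^\mu e^{i\tilde\phi/h}v(x')\big]_{x'=x},$$
where $\tilde\phi=\phi(x')-\phi(x)-\zeta\cdot(x'-x)=\mathcal O(|x'-x|^2)$. The term $(i\tilde\phi/h)^l/l!$ of the exponential survives only if $|\mu|+2l\le|\beta|$. It then carries the power $h^j$ with $j=|\beta|-l$, so $|\mu|+|\beta|\le2j$. Thus the coefficient of $h^j$ is independent of $N$ once $N>2j$. Inserting (0.1), we obtain (2.6).

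For $j=0$ we get $p(x,\partial_x\phi,z)=Fb$. For $j=1$ the possible values of $(|\mu|,|\beta|,l)$ are $(0,1,0)$, $(1,1,0)$ and $(0,2,1)$. They give $\frac1i\nu$, $\frac1{2i}\operatorname{tr}p''_{x\xi}$ and $\frac1{2i}\operatorname{tr}(p''_{\xi\xi}\phi''_{xx})$, whose sum is $L_1$. #

## 3. WKB solutions.

Put
$$a=\Big(b^{-1}\det\frac{\partial Y}{\partial x}\Big)^{1/2},\qquad u_0=a\,e^{i\phi/h}.$$
By (1.5), the contraction of $a^2dx_1\wedge dx_2=b^{-1}dY_1\wedge dY_2$ with $\nu$ has constant coefficients in $Y$, so it is closed. This says that $\operatorname{div}_x(a^2\nu)=0$, that is, $L_1a=0$. Consequently
$$(ba)^{-1}\circ\Big(\sum h^jL_j\Big)\circ a=F+h\,\partial_\alpha F\cdot D_Y+h^2\tilde L_2+h^3\tilde L_3+\dots,\tag{3.1}$$
where the $\tilde L_j$ have single-valued holomorphic coefficients.

Along the $j$th fundamental cycle, the square root $a$ is multiplied by a sign. We write this sign as $e^{2\pi i\theta_{0,j}}$, with $\theta_0\in\{0,\frac12\}^2$. By continuity, $\theta_0$ is independent of $(\alpha,z)$. Since $\phi$ increases by $2\pi\alpha_j$ along the same cycle, $u_0$ is single-valued precisely when $\alpha$ is one of the points
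$$\alpha^k=h(k-\theta_0),\qquad k\in\mathbf Z^2.$$

We look for an eigenfunction and an eigenvalue of the formal operator (3.1), of the form
$$w\sim1+hw_1+h^2w_2+\dots,\qquad G\sim F+h^2F_2+h^3F_3+\dots\tag{3.2}$$
The equations at orders $1$ and $h$ hold automatically. At order $h^{j+1}$, $j\ge1$, we must solve
$$\partial_\alpha F\cdot D_Yw_j-F_{j+1}=g_j,$$
where $g_j$ is determined by the earlier terms and is holomorphic for $|\operatorname{Im}Y|<4s$. Since $|\partial_\alpha F\cdot m|\sim|m|$ for real $m$, Fourier series in $Y$ give a unique solution $(w_j,F_{j+1})$ on the same open strip, with $w_j$ of mean zero. It is holomorphic in $(\alpha,z)$. Let $w$ and $G(\alpha,z;h)$ be holomorphic asymptotic sums of (3.2), obtained by Borel summation with cutoffs in $h$ only.

Take $\chi_1\in C_0^\infty(S_{2s})$ equal to 1 on $S_s$. For $\alpha=\alpha^k\in B$, define
$$e_k=\Pi(\chi_1wu_0),\qquad f_k=\Pi(\chi_1bwu_0).$$
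These elements of $H$ depend holomorphically on $z$.

**Proposition 3.1.** *There is $c>0$ such that, uniformly in $k$ and $z$,*
$$\|e_k-\chi_1wu_0\|+\|f_k-\chi_1bwu_0\|=\mathcal O(e^{-c/h}),\tag{3.3}$$
$$\|\rho^je_k\|+\|\rho^jf_k\|=\mathcal O(h^{j/2}),\qquad j\ge0,\tag{3.4}$$
$$\|Pe_k-G(\alpha^k,z;h)f_k\|=\mathcal O(h^\infty).\tag{3.5}$$

**Proof.** Let $g$ be $\chi_1wu_0$ or $\chi_1bwu_0$, and let $\varkappa=\sup|\Phi-\Phi_0|$. By (1.7),
$$|g|\le Ce^{(\Phi_0+\varkappa)/h}\ \text{ everywhere},\qquad |g|\le Ce^{(\Phi_0+\varkappa-c_1)/h}\ \text{ outside }S_{s/2}.$$
Choose $s_2>0$ so that every ball of radius $s_2$ is either contained in $S_s$ or disjoint from $S_{s/2}$. The constants $c_1,s_2>0$ can be chosen to depend only on $p_*$.

The kernel in (2.1) satisfies
$$e^{(x-x')\cdot\overline{x'}/h}=e^{-|x-x'|^2/h}e^{(x-x')\cdot\bar x/h},\qquad |e^{(x-x')\cdot\overline{x'}/h}|=e^{(\Phi_0(x)-\Phi_0(x')-|x-x'|^2/2)/h}.$$
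The region $|x'-x|>s_2$ therefore contributes $\mathcal O(e^{(\Phi_0(x)+\varkappa-s_2^2/4)/h})$ to $\Pi g(x)$. If the ball $|x'-x|\le s_2$ lies in $S_s$, then $g$ is holomorphic on it, and by the mean value property the ball contributes $g(x)(1+\mathcal O(e^{-s_2^2/2h}))$. Otherwise both its contribution and $g(x)$ are $\mathcal O(e^{(\Phi_0(x)+\varkappa-c_1)/h})$. Thus
$$\|\Pi g-g\|\le Ce^{(2\varkappa-c_2)/h},\qquad c_2=\min(c_1,s_2^2/4).$$
Since $\varkappa$ is small, (3.3) follows. Then (3.4) follows from (1.7).

Outside $S_{s/2}$ we have $\rho\ge1/C$. There both terms in (3.5) are $\mathcal O(h^\infty)e^{\Phi/h}$, by (3.4) and (2.4). On $S_{s/2}$, apply (2.6) to $e_k$. The remainder is $\mathcal O(h^{N/2})e^{\Phi/h}$. In the main term we may replace $e_k$ by $wu_0$, by (3.3) and the Cauchy inequalities on balls of radius $h$. The construction of $w$ and $G$ now gives
$$Pe_k=Gbwu_0+\mathcal O(h^{N/2})e^{\Phi/h}$$
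for every $N$. With (3.3), this proves (3.5). #

## 4. The Grushin problem.

Let
$$\Omega_k=\{z\in U;\ |\alpha^k-\alpha(z)|_\infty<\tfrac34h\},\qquad k\in\mathbf Z^2,$$
where $|\cdot|_\infty$ is the maximum norm on $\mathbf R^2$. These open sets cover $U$. For $z\in\Omega_k$ we use the objects above with $\alpha=\alpha^k$, which lies in $B$ when $h$ is small. Note that $F(\alpha^k,z)=\mathcal O(h)$, so (2.5) applies.

Define
$$R_+u=(2\pi)^{-2}\int_M\frac u{u_0}\,dY_1\wedge dY_2,\qquad\mathcal P_k(z)=\begin{pmatrix}h^{-1}P(z)&f_k\\R_+&0\end{pmatrix}:\ H\times\mathbf C\to H\times\mathbf C .$$
The operator $\mathcal P_k(z)$ is holomorphic in $z$. By Stokes' formula, $R_+u$ is also the mean value of $u/u_0$ over each torus $\operatorname{Im}Y=t$, $|t|<s$.

The next estimate is the main step of the proof.

**Proposition 4.1.** *For $h$ small enough, $z\in\Omega_k$ and $(u,u_-)\in H\times\mathbf C$,*
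$$\|u\|+|u_-|\le C\big(\|h^{-1}Pu+u_-f_k\|+|R_+u|\big),\tag{4.1}$$
*with $C$ independent of $h$, $k$ and $z$.*

**Proof.** Otherwise there is a sequence $h\to0$, with corresponding $k,z,u,u_-$, such that
$$\|u\|+|u_-|=1,\qquad\|h^{-1}Pu+u_-f_k\|\to0,\qquad R_+u\to0 .$$
We may assume that $\partial_\alpha F(\alpha^k,z)\to\omega_0$ and $(\alpha^k-\alpha(z))/h\to\vartheta$. Then $\omega_0$ is close to $\omega$, $\vartheta$ is real with $|\vartheta|_\infty\le\frac34$, and $F(\alpha^k,z)/h\to\omega_0\cdot\vartheta$.

By (3.4), $\|Pu\|=\mathcal O(h)$ and $\|\rho Pu\|=o(h)$. Applying (2.5) with $j=0,1,2$ in turn, we get
$$\|\rho u\|=\mathcal O(\sqrt h),\qquad\|\rho^2u\|=\mathcal O(h),\qquad\|\rho^3u\|=o(h).\tag{4.2}$$

Let $v=u/u_0$. On every strip $|\operatorname{Im}Y|\le R\sqrt h$ with $R$ fixed, (1.7) gives $|u_0|\sim e^{\Phi/h}$. So $v=\mathcal O(1)$ there. The Cauchy inequalities, applied in a wider strip, give $\partial_Y^\beta v=\mathcal O(h^{-|\beta|/2})$.

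Now take $N=3$ in (2.6), divide by $hbu_0$, and use (3.1), (3.3) and (4.2). Uniformly on the strip, we obtain
$$\partial_\alpha F\cdot D_Yv+h^{-1}Fv+u_-+hKv=o(1),\tag{4.3}$$
where $K$ has order $\le2$ and uniformly bounded holomorphic coefficients.

Choose any real vectors $t_h=\mathcal O(\sqrt h)$, and restrict $v$ to the torus $\operatorname{Im}Y=t_h$. This gives bounded functions $v_h$ on $\mathbf T^2$. The term $hKv$ is bounded. It also tends to 0 in the sense of distributions, because $v_h$ is bounded. In particular, (4.3) shows that $\partial_\alpha F\cdot D_Yv_h$ is bounded.

After a uniformly controlled linear change of variables, $\partial_\alpha F\cdot D_Y$ is the Cauchy–Riemann operator. Its fundamental solution is locally integrable, so Cauchy's integral formula shows that the $v_h$ are equicontinuous. Along a subsequence, $v_h\to v_\infty$ uniformly and $u_-\to c_-$, where
$$\omega_0\cdot(D+\vartheta)v_\infty+c_-=0,\qquad\hat v_\infty(0)=\lim R_+u=0 .$$
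For $0\ne m\in\mathbf Z^2$ we have $m+\vartheta\neq0$, and hence $\omega_0\cdot(m+\vartheta)\ne0$. So all Fourier coefficients of $v_\infty$ vanish, and then $c_-=0$.

This argument applies to every subsequence and every choice of $t_h$. Therefore $u_-\to0$, and $|u|e^{-\Phi/h}\to0$ uniformly on $\{d\le R\sqrt h\}$ for every fixed $R$. On the complement, (4.2) gives $|u|e^{-\Phi/h}\le C/R$, with $C$ independent of $R$. Hence $\|u\|+|u_-|\to0$, a contradiction. #

We next check that $P(z)$ is Fredholm of index 0, returning for a moment to $\mathbf R^4$. The exterior of a ball in $\mathbf R^4$ is simply connected, so $p(\cdot,0)=e^\ell$ for $|(x,\xi)|>C_0$, with $\ell$ smooth. Take a real $\chi_2\in C_0^\infty(\mathbf R^4)$ equal to 1 near the closed ball of radius $C_0$. The symbol $e^{(1-\chi_2)\ell}$ is bounded away from 0 and equals $p(\cdot,0)+p'$, with $p'\in C_0^\infty$. By the standard calculus [DiSj], $p'^w$ is compact and $P(z)+p'^w$ is invertible for small $z$ and $h$.

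It follows that $\mathcal P_k(z)$ also has index 0. By (4.1) it is injective, hence bijective. Write the second column of its inverse as $(E_+(z),E_k(z))$. Then
$$\mathcal P_k^{-1}\begin{pmatrix}h^{-1}P&0\\R_+&1\end{pmatrix}=\begin{pmatrix}1&E_+\\0&E_k\end{pmatrix}.\tag{4.4}$$
Thus $P\oplus1$ and $1\oplus E_k$ differ only by invertible holomorphic factors.

The multiplicity of an isolated eigenvalue is
$$\frac1{2\pi i}\operatorname{tr}\oint P(z)^{-1}\partial_zP(z)\,dz,$$
where the integral is over a small circle around it. This number is unchanged by invertible holomorphic factors [GoSi]. In particular, it is the order of vanishing of $\det((P(z)+A)^{-1}P(z))$ for any finite rank $A$ that makes $P+A$ invertible at the eigenvalue, which is the definition in [MeSj].

**Proposition 4.2.** *The eigenvalues in $\Omega_k$ are the zeros of the holomorphic function $E_k$, with the same multiplicities. Moreover,*
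$$-hE_k(z)=G(\alpha^k,z;h)+r_k(z;h),\tag{4.5}$$
*where $r_k$ is holomorphic and $\mathcal O(h^\infty)$ on $\Omega_k$, uniformly in $k$.*

**Proof.** The first assertion follows from (4.4). By (3.3) and (3.5), and since $w$ has mean $1+\mathcal O(h^\infty)$,
$$\mathcal P_k\begin{pmatrix}e_k\\-G/h\end{pmatrix}=\begin{pmatrix}0\\1\end{pmatrix}+\mathcal O(h^\infty),$$
the first component of the error being measured in $\|\cdot\|$. Now apply (4.1) to $(e_k-E_+,\,-G/h-E_k)$. #

## 5. The main result.

It remains to absorb the errors $r_k$ into one smooth function, so that the quantization condition becomes exact. Let $U'\Subset U$ be a disc centered at 0. Take $\chi_3\in C_0^\infty(]-\frac12,\frac12[^2)$ equal to 1 on $[-\frac13,\frac13]^2$, and put
$$r(z;h)=\sum_k\chi_3\Big(\frac{\alpha^k-\alpha(z)}h\Big)r_k(z;h),\qquad z\in U'.$$
At each point, at most one term is non-zero. Since $\alpha(z)$ is Lipschitz, $\Omega_k$ contains a disc of radius $h/C$ around each point of the support of the $k$th term. The Cauchy inequalities show that $r$ and all its derivatives are $\mathcal O(h^\infty)$.

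By (3.2) and the implicit function theorem, the equation
$$G(\tilde\alpha,z;h)+r(z;h)=0\tag{5.1}$$
has a unique real solution $\tilde\alpha(z;h)$ near $\alpha(z)$. It has an asymptotic expansion in powers of $h$ in $C^\infty(U')$, and $\tilde\alpha=\alpha(z)+\mathcal O(h^2)$ in that space. Define
$$\theta(z;h)=\theta_0+\frac{\tilde\alpha(z;h)-\alpha(z)}h\ \sim\ \theta_0+h\theta_1(z)+h^2\theta_2(z)+\dots$$
Since $I=2\pi\alpha(z)$, we have
$$\frac{I(z)}{2\pi h}-k+\theta(z;h)=\frac{\tilde\alpha(z;h)-\alpha^k}h.\tag{5.2}$$

**Theorem 5.1.** *Assume (0.1)–(0.4), with $\epsilon$ small enough depending only on $C_0$. Let $\theta_0\in(\frac12\mathbf Z)^2$ and $\theta(z;h)$ be as above. If $U'$ is a sufficiently small disc, independent of $h$, then for $h$ small enough:*

*1) A point $z\in U'$ is an eigenvalue if and only if it satisfies* (BS) *for some $k\in\mathbf Z^2$.*

*2) If $I$ is a local diffeomorphism at $0$, the eigenvalues in $U'$ have multiplicity 1. They are the points in $U'$ of a distorted lattice*
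$$z(k;h)=z_0(k;h)+\mathcal O(h^2),\qquad I(z_0(k;h))=2\pi h(k-\theta_0).$$

*3) Unless every point of $U'$ is an eigenvalue, the eigenvalues are isolated. The multiplicity of the one solving* (BS) *for a given $k$ is the winding number of $z\mapsto I(z)/(2\pi h)-k+\theta(z;h)$ along a small positively oriented circle around it. Here $\mathbf R^2$ is identified with $\mathbf C$ by $t\mapsto\omega\cdot t$.*

**Proof.** Given $z$, choose $k$ with $|\alpha^k-\alpha(z)|_\infty\le h/2$.

Suppose first that this distance exceeds $h/3$. Then (1.6) and (4.5) give $|E_k(z)|\ge1/C$, so $z$ is not an eigenvalue. Also (BS) fails for every index, because $\tilde\alpha=\alpha(z)+\mathcal O(h^2)$.

If the distance is at most $h/3$, then $k$ is the only index for which (BS) can hold, and $r=r_k$. By (4.5), (5.1) and (5.2),
$$E_k(z)=\frac{G(\tilde\alpha,z;h)-G(\alpha^k,z;h)}h=A_k(z)\cdot\Big(\frac{I(z)}{2\pi h}-k+\theta(z;h)\Big),\tag{5.3}$$
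where $A_k(z)\in\mathbf C^2$ is the mean of $\partial_\alpha G$ over the segment from $\alpha^k$ to $\tilde\alpha$. This vector is close to $\omega$, so $t\mapsto A_k(z)\cdot t$ is an isomorphism $\mathbf R^2\to\mathbf C$. Proposition 4.2 now gives 1).

The alternative in 3) is the analytic Fredholm theorem. At an eigenvalue we have $\alpha^k-\alpha(z)=\mathcal O(h^2)$, so (5.3) holds in a neighborhood of it. We can deform $A_k(z)$ linearly to $\omega$ through isomorphisms. Hence the winding number in 3) equals that of $E_k$, which is the multiplicity.

Under the assumption in 2), $\tilde\alpha(\cdot;h)$ is a diffeomorphism on a fixed disc around 0, and it differs from $I/2\pi$ by $\mathcal O(h^2)$ in $C^\infty$. Solving $\tilde\alpha(z;h)=\alpha^k$ gives the points $z(k;h)$. The winding number at each of them is $\pm1$. It equals $1$, since it is the order of a zero of a holomorphic function. #

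Theorem 6.3 of [MeSj] is stated on the space $H_{\Phi_0}$ of an arbitrary strictly plurisubharmonic quadratic form, and with the opposite signs for $k$ and $\theta$. A Bargmann transform identifies that space with $L^2(\mathbf R^2)$ and transforms the symbols by a linear canonical map [HiSj]. The actions are unchanged, so Theorem 5.1 contains that statement.
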